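\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cD}{\mathcal{D}\mathbf{v}}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Per}{\operatorname{per}}

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{tho}{Theorem}
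\newtheorem{lem}{Lemma}

\begin{document}

\title[Classical planar flows with concentration dependent index]{On classical solutions for steady planar flows with concentration dependent power-law index: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady periodic planar flows of a generalized Newtonian fluid whose power-law index depends on a concentration, which itself solves a convection--diffusion equation. Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'{y} showed that a classical solution exists whenever the index ranges in a compact subset of $(1,\infty)$. We give a short proof of their theorem, in which the stress is not truncated and all values of the index are treated at once. It rests on the observation that the viscosity is comparable to a constant on every circle that carries little second order energy, while the other circles need no estimate.
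\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the construction of classical solutions to the system
\begin{equation}\label{problem}
\begin{split}
\Div(\vv\otimes\vv)-\Div\bS(c,\cD)&=-\na\pi+\f,\\
\Div\vv&=0,\\
\Div(c\vv)-\Div\big(\K(c,|\cD|)\na c\big)&=-\Div\g
\end{split}
\end{equation}
in two dimensions. The unknowns are the velocity $\vv$, the pressure $\pi$ and the concentration $c$. The symbol $\cD$ stands for $\frac12(\na\vv+\na\vv^T)$, and the fields $\f$ and $\g$ are given. Such systems model the steady motion of fluids whose response to shear is governed by one dissolved constituent, the synovial fluid being the standard example, see \cite{HMPR}.

\subsection{Constitutive assumptions and the periodic setting}

We keep the setting of \cite{ABK}. All functions are defined on $\R^2$ and are periodic with respect to $\Omega:=[0,1]^2$. The diffusivity $\K:\R^2\to\R^{2\times2}$ is continuous, and for some $K_1,K_2>0$ and all $\xi\in\R^2$ it satisfies
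\begin{equation}\label{HK}
|\K|\le K_2,\qquad \K\xi\cdot\xi\ge K_1|\xi|^2 .
\end{equation}
The stress has the form $\bS(c,\DD)=2\nu(c,|\DD|)\DD$ and is differentiable in each of its two arguments. Its growth is described by a Lipschitz function $p:\R\to[p^-,p^+]$, where $1<p^-\le2\le p^+<\infty$. Namely, for all $c\in\R$ and $\DD,\B\in\R^{2\times2}$,
\begin{align}
|\pa_\DD\bS(c,\DD)|&\le K_2(1+|\DD|)^{p(c)-2},\label{H1}\\
\pa_\DD\bS(c,\DD)\B:\B&\ge K_1(1+|\DD|)^{p(c)-2}|\B|^2,\label{H2}\\
|\pa_c\bS(c,\DD)|&\le K_2(1+|\DD|)^{p(c)-1}\log(2+|\DD|).\label{H3}
\end{align}
A prototype is $\bS(c,\DD)=(1+|\DD|^2)^{(p(c)-2)/2}\DD$.

\subsection{Weak solutions}

We write $\|\cdot\|_t$ and $\|\cdot\|_{1,t}$ for the norms of $L^t(\Omega)$ and $W^{1,t}(\Omega)$. The subscript $\Per$ marks periodic functions with zero mean, and the subscript $\Div$ marks solenoidal fields. The space $W^{1,p(c)}_{\Per,\Div}$ is the closure of $\mathcal{C}^\infty_{\Per,\Div}$ in the variable exponent norm $\|\na\vv\|_{p(c)}$. We only need to know that it contains $W^{1,p^+}_{\Per,\Div}$.

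\begin{defi}\label{DF}
A couple $(c,\vv)$ is a weak solution to \eqref{problem} if $c\in W^{1,2}_{\Per}$ is H\"older continuous, $\vv\in W^{1,p(c)}_{\Per,\Div}$, and
\begin{align}
\iO\bS(c,\cD):\D\bpsi\,dx&=\iO(\vv\otimes\vv):\na\bpsi+\f\cdot\bpsi\,dx,\label{wf1}\\
\iO\K(c,|\cD|)\na c\cdot\na\varphi\,dx&=\iO(c\vv+\g)\cdot\na\varphi\,dx\label{wf2}
\end{align}
for all $\bpsi\in\mathcal{C}^\infty_{\Per,\Div}$ and all $\varphi\in W^{1,2}_{\Per}$.
\end{defi}

The mean value of $\f$ does not enter \eqref{wf1}, so we take it to be zero. For the existence theory of weak solutions with Dirichlet data we refer to \cite{BP,BPP}.

\subsection{Main result}

We prove the following theorem, which is due to Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'{y} \cite[Theorem~2]{ABK}.

\begin{tho}\label{main}
Assume \eqref{HK}--\eqref{H3}. Let $\f\in L^{2+2r}(\Omega;\R^2)$ and $\g\in L^q(\Omega;\R^2)$ with $r>0$ and $q>2$. Then \eqref{problem} has a weak solution $(c,\vv)$ such that
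\[
\na\vv\in\mathcal{C}^{0,\alpha}(\R^2;\R^{2\times2})\qquad\text{for some }\alpha>0.
\]
If, moreover, $\bS$, $\K$, $\f$ and $\g$ are smooth,\footnote{Smoothness of $\K$ has to be understood as smoothness of $(c,\DD)\mapsto\K(c,|\DD|)$, since the assertion fails otherwise. Indeed, take $\nu\equiv1$, $p\equiv2$, $\K(c,z)=(2+\sin z)\mathbf I$, $\g=(0,\sin2\pi x_2)$ and $\f=-\Delta\vv$ with $\vv=(\varepsilon\sin2\pi x_2,0)$. For small $\varepsilon>0$ the weak solution is unique, and $\pa_2c=\sin(2\pi x_2)/(2+\sin|\cD|)$ has a corner at $x_2=1/4$.} then this solution is smooth.
\end{tho}

For a constant index, H\"older continuity of the velocity gradient in the plane is known from \cite{KMS}, see also \cite{DKS}. A prescribed variable index is treated in \cite{BF,DER}. For the coupled system the only proof we know is that of \cite{ABK}. There the stress is truncated at a level $A$, and $\Omega$ is covered by balls on which the index is almost constant. Three inequalities of hole-filling type (see \cite{W}) are then derived, for large, small and intermediate values of the index. Two of them rely on the John--Nirenberg inequality, and the third has a constant depending on $A$. This dependence is traced through the iteration and the Campanato embedding, and the truncation is finally removed by contradiction.

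We replace this whole scheme by Lemma~\ref{circle}, whose idea is as follows. Let $\Phi(R)$ be the weighted energy of $\na^2\vv$ in a disc of radius $R$. We want to show that $\Phi(R)\le CR\,\Phi'(R)$, up to lower order terms. If $R\,\Phi'(R)\ge1$, this is trivial because $\Phi$ is bounded. If $R\,\Phi'(R)<1$, then the \emph{logarithm} of the viscosity has bounded oscillation on the boundary circle. The weight is therefore comparable to a constant there, and it cancels from the boundary term of the Caccioppoli inequality. This works in the same way for every value of the index.

Several ingredients are borrowed. The plan of Section~\ref{S2} (two-level Galerkin scheme, higher integrability of $\na c$, testing by $-\Delta\vv$) comes from \cite{BP,ABK}, although we shorten the estimates. Lemma~\ref{local} is a variant of the usual local estimate, cf.\ \cite[Lemma~2]{ABK}. Differential inequalities for the energy in a disc go back to Morrey \cite{Mo}, see also \cite{PS}. The bound for the oscillation on a circle is the one behind the Courant--Lebesgue lemma, and it has been combined with the maximum principle for scalar nonuniformly elliptic problems, see \cite{Sch}. That an unbounded weight in a planar Caccioppoli inequality can be controlled by its own Sobolev regularity or exponential integrability was exploited in \cite{FS,BFZ}, and also in \cite{ABK}. Our contribution is the above alternative, applied to the logarithm of the weight.

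Besides standard facts on Sobolev spaces and Brouwer's theorem, we use only Meyers' estimate, Morrey's growth theorem and, for the last assertion of Theorem~\ref{main}, the linear Schauder theory. These three results are stated where they are needed. No result of \cite{ABK} is used.

\section{Approximation and global estimates of the second gradient}\label{S2}

In this section we construct the solution. The letters $C$ and $\lambda$ denote positive constants that depend only on the data and on the exponents involved, and they may change from line to line.

We begin with the properties of the stress. Since $\bS(c,\mathbf 0)=\mathbf 0$, integration of \eqref{H1}--\eqref{H3} along segments shows that $\bS$ is locally Lipschitz and
\begin{gather}
\bS(c,\DD):\DD\ge\lambda(2+|\DD|)^{p(c)}-C,\qquad|\bS(c,\DD)|\le C(2+|\DD|)^{p^+},\label{coerc}\\
\begin{split}
\big(\bS(c,\DD)-\bS(c,\B)\big):(\DD-\B)&\ge0,\\
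|\bS(c,\DD)-\bS(\tilde c,\DD)|&\le C(2+|\DD|)^{p^+}|c-\tilde c|.
\end{split}\label{mono}
\end{gather}

Given $c\in W^{1,1}_{\rm loc}$, $\vv\in W^{2,1}_{\rm loc}$ and a measurable vector field $\F$, we abbreviate $\bS:=\bS(c,\cD)$ and set
\begin{gather*}
\theta:=2+|\cD|,\qquad w:=\theta^{\frac{p(c)-2}{2}},\qquad U:=\theta^{\frac{p(c)}2},\\
H:=w|\na\cD|,\qquad G:=U\log\theta\,\big(|\na c|+|\F|\big),\qquad M:=H+G.
\end{gather*}
Thus $w^2$ is comparable to the viscosity, $H^2$ is the second order energy density, and $G$ collects the lower order terms. Because $p>1$, we have
\begin{equation}\label{wU}
wU=\theta^{p(c)-1}\ge1,\qquad w\le U,\qquad 1\le\theta\le U^2.
\end{equation}
The quantities $\bS$, $U$ and $\log w$ are locally Lipschitz functions of $(c,\cD)$, so they are absolutely continuous on almost all lines parallel to the axes. Their derivatives in the next lemma are taken along these lines. They are the weak derivatives as soon as they and the functions are integrable.

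\begin{lem}[Pointwise estimates]\label{point}
Almost everywhere there holds
\begin{align}
w|\na^2\vv|&\le CH,\label{P1}\\
|\na U|+|\na\log w|&\le CM,\label{P2}\\
|\na\bS|+|\F|&\le CwM,\label{P3}\\
\na\bS:\na\cD+\F\cdot\Delta\vv&\ge\lambda H^2-CG^2.\label{P4}
\end{align}
\end{lem}

\begin{proof}
The identity $\pa_j\pa_kv_i=\pa_j(\cD)_{ik}+\pa_k(\cD)_{ij}-\pa_i(\cD)_{jk}$ gives \eqref{P1}. Since $p$ is bounded and Lipschitz and $U=w\theta$,
\[
|\na\log U|+|\na\log w|\le C\Big(\frac{|\na\cD|}{\theta}+\log\theta\,|\na c|\Big)\le\frac{CM}{U},
\]
and \eqref{P2} follows because $U\ge1$. Next, varying first $\cD$ and then $c$, and using \eqref{H3} and \eqref{wU}, we find
\[
\pa_k\bS=\pa_\DD\bS\,\pa_k\cD+\mathbf R_k,\qquad|\mathbf R_k|+|\F|\le CwG.
\]
Together with \eqref{H1} this yields \eqref{P3}. By \eqref{H2} and \eqref{P1}, the left hand side of \eqref{P4} is at least $\lambda H^2-CGH$, and we conclude by Young's inequality.
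\end{proof}

\subsection{Galerkin scheme and the energy estimate}

Let $X_n\subset\mathcal C^\infty_{\Per,\Div}$ and $Y_m\subset\mathcal C^\infty_{\Per}$ consist of the trigonometric polynomials of degree at most $n$ and $m$, respectively. We look for $(c,\vv)\in Y_m\times X_n$ satisfying \eqref{wf1} for $\bpsi\in X_n$ and \eqref{wf2} for $\varphi\in Y_m$. For an arbitrary $(c,\vv)\in Y_m\times X_n$, the convective terms vanish when $\bpsi=\vv$ and $\varphi=c$. The residuals of the two equations then add up to
\begin{multline*}
\iO\bS:\cD+\K\na c\cdot\na c-\f\cdot\vv-\g\cdot\na c\,dx\\
\ge\lambda\big(\|U\|_2^2+\|\vv\|_{1,p^-}^{p^-}+\|c\|_{1,2}^2\big)-C.
\end{multline*}
Here we used \eqref{HK}, \eqref{coerc}, the embedding $W^{1,p^-}\hookrightarrow L^2$ and the inequalities of Korn, Poincar\'e and Young. The right hand side is positive on large spheres. Hence Brouwer's theorem provides a solution, and this solution obeys
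\begin{equation}\label{energy}
\|U\|_2+\|\vv\|_{1,p^-}+\|c\|_{1,2}\le C.
\end{equation}

We fix $n$ and let $m\to\infty$. Along a subsequence, the velocities converge in the finite dimensional space $X_n$, and the concentrations converge weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere. By dominated convergence, the limit $(c^n,\vv^n)\in W^{1,2}_{\Per}\times X_n$ satisfies \eqref{energy}, the identity \eqref{wf1} for all $\bpsi\in X_n$, and \eqref{wf2} for all $\varphi\in W^{1,2}_{\Per}$.

\subsection{Higher integrability of $\na c^n$}

We recall Meyers' estimate \cite{Me}. There is $s_0=s_0(K_1,K_2)>2$ with the following property. If a measurable matrix field $\K$ fulfils \eqref{HK}, $s\in[2,s_0]$, $\hh\in L^s$, and $c\in W^{1,2}_{\Per}$ solves $\Div(\K\na c)=\Div\hh$ weakly, then $\|\na c\|_s\le C(\|\hh\|_s+\|c\|_2)$.

By \eqref{energy} and the Sobolev embedding, $c^n$ is bounded in every $L^t$ with $t<\infty$. Since $p^->1$, the sequence $\vv^n$ is bounded in some $L^t$ with $t>2$. Hence $\hh:=c^n\vv^n+\g$ is bounded in $L^s$ for all $s>2$ close to $2$. We fix such an $s\le\min\{s_0,2+2r\}$ for the rest of the paper and obtain
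\begin{equation}\label{cs}
\|c^n\|_{1,s}+\|\f\|_s\le C.
\end{equation}

\subsection{Uniform estimate of $\na^2\vv^n$}

We drop the index $n$ and use Lemma~\ref{point} with $\F:=\f$. The field $-\Delta\vv$ belongs to $X_n$ and may be inserted in \eqref{wf1}. The square of a trace-free $2\times2$ matrix is a multiple of the identity, so
\[
\iO(\vv\otimes\vv):\na\Delta\vv\,dx=\iO(\na\vv)^2:\na\vv\,dx=0.
\]
Integrating by parts, we are left with $\iO\na\bS:\na\cD+\f\cdot\Delta\vv\,dx=0$. Thus $\|H\|_2\le C\|G\|_2$ by \eqref{P4}, and then \eqref{P2} and \eqref{energy} give
\[
\|H\|_2+\|U\|_{1,2}\le C(1+\|G\|_2).
\]
Define $\beta\in(4,\infty)$ by $\frac1s+\frac2\beta=\frac12$. As $(\log\theta)^\beta\le C\theta\le CU^2$, the norm $\|\log\theta\|_\beta$ is bounded by \eqref{energy}. Therefore H\"older's inequality, \eqref{cs} and the Gagliardo--Nirenberg inequality imply
\[
\|G\|_2\le C\|\log\theta\|_\beta\|U\|_\beta\le C\|U\|_2^{\frac2\beta}\|U\|_{1,2}^{1-\frac2\beta}\le C\|U\|_{1,2}^{1-\frac2\beta}.
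\]
The last norm is finite because $\vv$ is smooth and $c\in W^{1,s}$. Its exponent is less than one, whence
\begin{equation}\label{global}
\|H\|_2+\|U\|_{1,2}\le C.
\end{equation}
In particular, $U$ is bounded in every $L^t$ with $t<\infty$. By \eqref{P1} and \eqref{wU} we have $|\na^2\vv|\le CUH$, so $\vv^n$ is bounded in $W^{2,\sigma}$ for every $\sigma\in(1,2)$.

\subsection{Passage to the limit and the pressure}\label{SSlim}

Along a subsequence, $c^n\to c$ uniformly and weakly in $W^{1,s}$, and $\vv^n\to\vv$ weakly in $W^{2,\sigma}$ for all $\sigma\in(1,2)$. By compact embedding we may also assume that $\na\vv^n\to\na\vv$ almost everywhere and in all $L^t$ with $t<\infty$. Consequently $\bS$, $\K$ and $w$, evaluated at $(c^n,\vv^n)$, converge in all $L^t$ as well. We can thus pass to the limit in \eqref{wf1} and \eqref{wf2}, and $(c,\vv)$ is a weak solution. Moreover, $w^n\na\cD^n$ tends to $w\na\cD$ weakly in $L^1$ and is bounded in $L^2$ by \eqref{global}, so $H\in L^2$.

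From now on all symbols refer to this solution and to
\[
\F:=\f-(\vv\cdot\na)\vv\in L^s .
\]
Since $\theta$ lies in every $L^t$, the function $G$ is integrable with some exponent larger than two. Hence there is $\gamma\in(0,1)$ such that, for every disc $B_R$ of radius $R\le1$,
\begin{equation}\label{MG}
\|M\|_2\le C,\qquad\int_{B_R}G^2\,dx\le CR^\gamma .
\end{equation}
By \eqref{P3}, $\bS\in W^{1,\sigma}$ for all $\sigma<2$. The field $\Div\bS+\F$ has zero mean and, by \eqref{wf1}, it is orthogonal to $\mathcal C^\infty_{\Per,\Div}$. It is therefore the gradient of a periodic function $\pi$. Using \eqref{P3} once more, we see that $\T:=\bS-\pi\mathbf I$ belongs to $W^{1,\sigma}$ for all $\sigma<2$ and satisfies
\begin{equation}\label{eqT}
-\Div\T=\F,\qquad|\na\T|+|\F|\le CwM\qquad\text{almost everywhere}.
\end{equation}

\section{Proof of Theorem~\ref{main}}

We first prove a decay lemma that involves no equation. Then we verify its hypothesis for the solution of Subsection~\ref{SSlim}, and the theorem follows. Throughout, $B_R$ is the disc of radius $R$ about an arbitrary point $x_0$, and $d\ell$ denotes the arc length. No constant depends on $x_0$.

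\subsection{An auxiliary estimate on circles}

\begin{lem}[Circle lemma]\label{circle}
Let $L\ge1$ and $\gamma\in(0,1)$. Let $M\ge0$ and $w>0$ be functions on $B_{1/2}$, and let $\log w\in W^{1,1}(B_{1/2})$ and $\uu\in W^{1,1}(B_{1/2};\R^N)$. Assume that
\begin{equation}\label{C1}
\int_{B_{1/2}}M^2\,dx\le L,\qquad|\na\log w|+w|\na\uu|\le LM,
\end{equation}
and that for almost every $R\in(0,\frac12)$ and all $\ba\in\R^N$
\begin{equation}\label{C2}
\int_{B_R}M^2\,dx\le LR^\gamma+L\int_{\pa B_R}wM|\uu-\ba|\,d\ell .
\end{equation}
Then there are $C>0$ and $\mu\in(0,1)$, depending only on $L$ and $\gamma$, such that
\[
\int_{B_R}M^2\,dx\le CR^\mu\qquad\text{for all }R\in(0,\tfrac12).
\]
\end{lem}

\begin{proof}
The function $\Phi(R):=\int_{B_R}M^2\,dx$ is absolutely continuous, and
\[
E(R):=R\,\Phi'(R)=R\int_{\pa B_R}M^2\,d\ell
\]
for almost every $R$. We claim that, with $C_0:=9L^2e^{3L}$,
\begin{equation}\label{ode}
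\Phi(R)\le C_0\big(E(R)+R^\gamma\big)\qquad\text{for almost every }R\in(0,\tfrac12).
\end{equation}
If $E(R)\ge1$, this is clear, because $\Phi(R)\le L$.

Let $E(R)<1$. After discarding a null set of radii, we may assume that $\log w$ and $\uu$ are absolutely continuous on $\pa B_R$, with tangential derivatives bounded as in \eqref{C1}. The Cauchy--Schwarz inequality gives
\[
\int_{\pa B_R}M\,d\ell\le3\sqrt{E(R)}\le3 .
\]
Hence $\log w$ oscillates by at most $3L$ on $\pa B_R$. In other words, if $w_0$ is the minimum of $w$ on this circle, then
\[
w_0\le w\le e^{3L}w_0\qquad\text{on }\pa B_R .
\]
Let $\ba$ be the value of $\uu$ at some point of $\pa B_R$. Then, on $\pa B_R$,
\[
|\uu-\ba|\le\int_{\pa B_R}\frac{LM}{w}\,d\ell\le\frac{3L\sqrt{E(R)}}{w_0}.
\]
When we multiply these three bounds, $w_0$ cancels, and we get
\[
\int_{\pa B_R}wM|\uu-\ba|\,d\ell\le9Le^{3L}E(R).
\]
By \eqref{C2}, the claim \eqref{ode} is proved.

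Set $\mu:=\min\{1/C_0,\gamma/2\}$. Then \eqref{ode} implies $(R^{-\mu}\Phi)'\ge-R^{\gamma-\mu-1}$. Integrating from $R$ to $\frac12$, we arrive at $R^{-\mu}\Phi(R)\le2L+2/\gamma$.
\end{proof}

\subsection{Local estimate of the second gradient}

Formally, \eqref{C2} with $\uu=\na\vv$ results from differentiating the equation in \eqref{eqT} with respect to $x_k$, multiplying by $\pa_k\vv$ minus a constant vector, and integrating over $B_R$. We justify this by difference quotients.

\begin{lem}\label{local}
Let $(c,\vv)$ be the solution of Subsection~\ref{SSlim}. For almost every $R\in(0,\frac12)$ and all $\ba\in\R^{2\times2}$ we have
\begin{equation}\label{cacc}
\int_{B_R}M^2\,dx\le CR^\gamma+C\int_{\pa B_R}wM|\na\vv-\ba|\,d\ell .
\end{equation}
\end{lem}

\begin{proof}
Let $\tau\ge0$ be a Lipschitz function with compact support. Fix $k\in\{1,2\}$, let $\ba_k$ be the $k$-th column of $\ba$, and write $\delta_hz:=(z(\cdot+h\ee_k)-z)/h$. We apply $\delta_h$ to the equation in \eqref{eqT}, multiply by $\bpsi_h:=\tau(\delta_h\vv-\ba_k)$ and integrate over $\R^2$. Since $\bS$ is symmetric and $\Div\delta_h\vv=0$, we obtain
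\begin{equation}\label{dq}
\int\tau\,\delta_h\bS:\delta_h\cD\,dx=-\int\delta_h\T:\big((\delta_h\vv-\ba_k)\otimes\na\tau\big)\,dx-\int\F\cdot\delta_{-h}\bpsi_h\,dx .
\end{equation}
Let $h\to0$. For all $\sigma<2$ and $t<\infty$ we have, locally,
\begin{gather*}
\delta_h\T\to\pa_k\T\ \text{ in }L^\sigma,\qquad\delta_hc\to\pa_kc\ \text{ in }L^s,\\
\delta_h\vv\to\pa_k\vv\ \text{ in }W^{1,\sigma}\text{ and in }L^t .
\end{gather*}
As $\F\in L^s$ and $s>2$, the right hand side of \eqref{dq} converges. On the left hand side, \eqref{mono} gives
\[
\delta_h\bS:\delta_h\cD\ge-C\,\theta(\cdot+h\ee_k)^{p^+}|\delta_hc|\,|\delta_h\cD| ,
\]
and this lower bound converges in $L^1_{\rm loc}$ by H\"older's inequality, again because $s>2$. So Fatou's lemma applies along a sequence $h\to0$ for which the quotients converge almost everywhere. It shows that
\begin{multline*}
\int\tau\,\pa_k\bS:\pa_k\cD\,dx\le-\int\pa_k\T:\big((\pa_k\vv-\ba_k)\otimes\na\tau\big)\,dx\\
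-\int\F\cdot\big(\tau\,\pa_k^2\vv+(\pa_k\vv-\ba_k)\,\pa_k\tau\big)\,dx .
\end{multline*}
We sum over $k$, move the term $\tau\,\F\cdot\Delta\vv$ to the left, and use \eqref{P4} and \eqref{eqT}. The result is
\[
\int\tau M^2\,dx\le C\int\tau G^2\,dx+C\int wM|\na\vv-\ba|\,|\na\tau|\,dx .
\]
Now let $\tau$ be equal to one on $B_R$, zero outside $B_{R+\varepsilon}$, and affine in $|x-x_0|$ in between. We let $\varepsilon\to0$. By \eqref{MG} and Lebesgue's differentiation theorem, \eqref{cacc} holds for almost every $R$ and all rational matrices $\ba$. It extends to all $\ba$ by continuity, since $wM$ is integrable on almost every circle.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(c,\vv)$ be the weak solution of Subsection~\ref{SSlim}.

\smallskip\noindent\textbf{Step 1: H\"older continuity of $\na\vv$.}
We apply Lemma~\ref{circle} with $\uu:=\na\vv$. The hypothesis \eqref{C1} follows from \eqref{MG}, \eqref{P1} and \eqref{P2}, and \eqref{C2} is Lemma~\ref{local}. Hence
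\begin{equation}\label{decay}
\int_{B_R(x_0)}M^2\,dx\le CR^\mu\qquad\text{for all }x_0\in\R^2\text{ and }R\in(0,\tfrac12).
\end{equation}
Morrey's growth theorem (see \cite[Chapter~III]{G}) states that a periodic function $z\in W^{1,2}_{\rm loc}(\R^2)$ belongs to $\mathcal C^{0,\mu/2}$ if $\int_{B_R}|\na z|^2\,dx\le CR^\mu$ for all such discs. By \eqref{P2} and \eqref{decay} it applies to $U$, so $U$ is bounded. Consequently $|\na^2\vv|\le CUH\le CM$, and the same theorem applies to $\na\vv$. We conclude that
\[
\vv\in W^{2,2}\cap\mathcal C^{1,\alpha},\qquad c\in\mathcal C^{0,\alpha},\qquad\alpha:=\min\Big\{\frac\mu2,\,1-\frac2s\Big\}.
\]

\smallskip\noindent\textbf{Step 2: Smooth data.}
We use the linear Schauder theory in the following form. Let $k\ge1$, let $\A$ and $\hh$ be periodic and of class $\mathcal C^{k-1,\alpha}$, and let $\A$ be uniformly positive definite. Suppose that $u\in W^{1,2}_{\Per}$ satisfies
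\[
\iO\A\na u\cdot\na\psi\,dx=\iO\hh\cdot\na\psi\,dx
\]
for all smooth periodic $\psi$, where $u$ and $\psi$ are either both scalar functions or both solenoidal fields. Then $u\in\mathcal C^{k,\alpha}$. See \cite[Chapter~III]{G} for the first case and \cite[Part~I]{GM} for the second.

Assume that $\vv\in\mathcal C^{k,\alpha}$ and $c\in\mathcal C^{k-1,\alpha}$, which is true for $k=1$ by Step~1. Then $\K(c,|\cD|)$, $c\vv+\g$ and $\F$ are of class $\mathcal C^{k-1,\alpha}$, and \eqref{wf2} yields $c\in\mathcal C^{k,\alpha}$. Next, we differentiate the equation in \eqref{eqT} with respect to $x_j$. For $\uu:=\pa_j\vv\in W^{1,2}_{\Per,\Div}$ and all $\bpsi\in\mathcal C^\infty_{\Per,\Div}$ we find
\[
\iO\big(\pa_\DD\bS\,\D\uu-\kappa\na\uu^T\big):\na\bpsi\,dx=-\iO\big(\pa_c\bS\,\pa_jc+\F\otimes\ee_j\big):\na\bpsi\,dx .
\]
Here $\kappa$ is arbitrary, because $\iO\na\uu^T:\na\bpsi\,dx=0$. As $\cD$ is bounded, \eqref{H2} allows us to choose $\kappa>0$ with $\pa_\DD\bS\,\B:\B\ge2\kappa|\B|^2$ for all $\B$. Splitting a matrix $\xi$ into its symmetric and antisymmetric parts, we then see that
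\[
\big(\pa_\DD\bS\,\xi^{\rm sym}-\kappa\,\xi^T\big):\xi\ge\kappa|\xi|^2 .
\]
The coefficients and the right hand side are of class $\mathcal C^{k-1,\alpha}$, so $\uu\in\mathcal C^{k,\alpha}$, that is, $\vv\in\mathcal C^{k+1,\alpha}$. By induction $c$ and $\vv$ are smooth, and so is $\pi$, since $\na\pi=\Div\bS+\F$.
\end{proof}

\end{document}
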